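\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large Cycle Indices for the Finite Classical Groups via Random Forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper gives a short proof of Fulman's product formulas for the cycle indices of the finite unitary groups and, in odd characteristic, of the symplectic and orthogonal groups. Each coefficient is identified as the probability that a random invariant form has a prescribed symmetry, and the products express independence. No normal form for isometries and no formula for a centralizer order is used. Wall's description of the conjugacy classes, the starting point of the original proof, is recovered as an application.
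\end{abstract}

\section{Introduction and Background}

The cycle index of P\'olya \cite{Polya} records the cycle types of all permutations in one generating function, which is useful because it is an infinite product. Kung \cite{Kung} and Stong \cite{Stong} found the corresponding product for $GL(n,q)$, with one factor for each irreducible polynomial. The main result of Fulman \cite{Fulman} consists of such products for the unitary, symplectic, and orthogonal groups (Theorems 10, 12, and 14 of the arXiv version). They have become a standard tool for counting matrices in these groups; see for instance \cite{FNP}.

Fulman deduces the products from Wall's determination \cite{Wall} of the conjugacy classes and their sizes, and nearly all of the difficulty lies in that input. Several other treatments of it are available. Ennola \cite{Ennola} gave a shorter and more concrete one for the unitary groups. Milnor \cite{Milnor} classified isometries, and Springer and Steinberg \cite{SS} described both classes and centralizers. A modern route, laid out by De Franceschi \cite{DF}, handles semisimple elements first and then uses the unipotent classes and centralizers of Liebeck and Seitz \cite{LS}. Over the real and complex numbers, Star\v{c}i\v{c} \cite{Starcic} has recently parametrized the centralizers, starting from canonical forms. The usual plan thus has three parts: put an isometry in normal form, decide when two normal forms are conjugate, and work out the centralizer.

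The proof below omits all three parts. Fix a matrix $g$ and choose at random a non-degenerate sesquilinear form preserved by $g$, {\em with no symmetry imposed}. There are two observations.
\begin{enumerate}
\item A coefficient of the cycle index is the probability that this form happens to be Hermitian, alternating, or symmetric, with prescribed signs.
\item The form amounts to a list of independent random square matrices, one for each column of each partition attached to $g$. The only constraint on each matrix is that one corner be invertible.
\end{enumerate}
What remains is to find the chance that a single random matrix is Hermitian or skew-Hermitian. The three families of groups, and the three kinds of irreducible polynomial, are treated together until this last step. Even the centralizer order of $g$ in the general linear group is not needed.

The theorems are due to Fulman and Wall, and several of the tools are also old. Fixing the matrix and varying the form goes back at least to Wall and to Ennola, whose paper is the closest in spirit to this one. The Cayley transform, the transfer of forms by the trace, and the forms which define the signs are classical; see \cite{Milnor,SS}. Ratios of a number of pairings to a number of automorphisms also occur in the Cohen--Lenstra theory of groups with pairings \cite{CKLPW,Wood,SVP}. What is offered here is the proof built on the two observations above. It assumes rational canonical form, Jordan decomposition, and the textbook facts on forms recalled in Section \ref{DEFS}.

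Section \ref{DEFS} defines the cycle indices and rewrites their denominators column by column. Section \ref{FORMS} describes the forms preserved by a matrix. Section \ref{MAIN} proves the three product formulas. Section \ref{CLASSES}, which is not needed for that proof, deduces the classification of the conjugacy classes. Section \ref{FUTURE} lists two questions.

\section{The Cycle Indices: Definitions and Rewritings} \label{DEFS}

The three cases are specified by a field $k$, an automorphism $a \mapsto \bar a$, and a sign $\eps$:
\[
\begin{array}{lllll}
\mbox{unitary:} & k=\mathbb F_{q^2}, & \bar a=a^q, & \eps=1, & q \mbox{ arbitrary};\\
\mbox{symplectic:} & k=\mathbb F_q, & \bar a=a, & \eps=-1, & q \mbox{ odd};\\
\mbox{orthogonal:} & k=\mathbb F_q, & \bar a=a, & \eps=1, & q \mbox{ odd}.
\end{array}
\]
Put $\eps_j=(-1)^{j-1}\eps$. A {\em form} $B(x,y)$ is linear in $x$ and conjugate-linear in $y$, with no symmetry assumed. For $\eta=\pm1$, it is {\em $\eta$-Hermitian} if $\overline{B(y,x)}=\eta B(x,y)$. A matrix $H$ is $\eta$-Hermitian if $\bar H^T=\eta H$. The same words will be used over other commutative rings with involution.

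Up to equivalence, the non-degenerate forms of dimension $m>0$ that concern us are as follows \cite{Taylor}. Over $\mathbb F_{Q^2}$ there is one Hermitian form, with isometry group $U(m,Q)$. Over $\mathbb F_q$ with $q$ odd, there is one alternating form if $m$ is even, with group $Sp(m,q)$, and none if $m$ is odd. There are two symmetric forms, with groups $O^{\pm}(m,q)$. The sign is $+$ for an orthogonal sum of hyperbolic planes and at most one copy of the one-dimensional form $xy$. Groups of dimension $0$ are trivial. We also use
\begin{equation} \label{orders}
|GL(m,Q)|=Q^{m^2}\prod_{r=1}^m(1-Q^{-r}),\qquad |U(m,Q)|=Q^{m^2}\prod_{r=1}^m(1-(-Q)^{-r}).
\end{equation}

For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, let $m_j$ be the number of parts equal to $j$, and let $\lambda'_j=m_j+m_{j+1}+\cdots$ be the length of column $j$. The letter $\phi$ always denotes a monic irreducible polynomial in $k[z]$ other than $z$. Its degree is $m_\phi$, and $\phi^*$ is the monic scalar multiple of $z^{m_\phi}\bar\phi(1/z)$, where the bar acts on coefficients. The exponents of $\phi$ in the elementary divisors of $\alpha\in GL(n,k)$ form a partition $\lambda_\phi(\alpha)$.

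Let $\alpha$ preserve a non-degenerate $\eps$-Hermitian form $B$. Then $\alpha^{-1}$ is similar to $\bar\alpha^T$, so $\lambda_\phi(\alpha)=\lambda_{\phi^*}(\alpha)$. In the symplectic and orthogonal cases, the partitions at $\phi=z-\sigma$, $\sigma=\pm1$, also carry signs. Corollary \ref{signs} will show that
\[
\beta_{\phi,j}(x,y)=(-1)^{\lfloor j/2\rfloor}B\big((\sigma\alpha-1)^{j-1}x,y\big),\qquad x,y\in\ker(\sigma\alpha-1)^j,
\]
is $\eps_j$-Hermitian of rank $m_j$. So $m_j$ is even when $\eps_j=-1$. When $\eps_j=1$ and $m_j>0$, the parts of size $j$ receive the sign of $\beta_{\phi,j}$ modulo its radical. A partition satisfying this parity condition, with one sign for each such $j$, is a {\em signed partition} $\lambda^\pm$. (Rescaling $\beta_{\phi,j}$ can change a sign only when $m_j$ is odd. Then $|O^+(m_j,q)|=|O^-(m_j,q)|$, so the product formulas do not depend on the normalization.)

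A {\em datum of size $n$} is a family $\Lambda=(\lambda_\phi)$ with $\lambda_\phi=\lambda_{\phi^*}$ and $\sum m_\phi|\lambda_\phi|=n$, where $\lambda_{z\pm1}$ are signed partitions in the symplectic and orthogonal cases. Write $\Lambda(\alpha,B)$, or just $\Lambda(\alpha)$, for the datum of an isometry. Put $x^\Lambda=\prod_\phi x_{\phi,\lambda_\phi}$, where the $x_{\phi,\lambda}$ are variables and $x_{\phi,\emptyset}=1$. The cycle index is
\[
Z=1+\sum_{n\ge1}\sum_{B}\frac{u^n}{|G_B|}\sum_{\alpha\in G_B}x^{\Lambda(\alpha,B)}.
\]
Here $B$ runs over the non-degenerate $\eps$-Hermitian forms on $k^n$ up to equivalence, and $G_B$ is the isometry group of $B$.

The denominators in Fulman's formulas are
\[
c_{GL,Q}(\lambda)=\prod_i\prod_{r=1}^{m_i}(Q^{d_i}-Q^{d_i-r}),\qquad d_i=\sum_h\min(h,i)m_h,
\]
and
\[
c_\eps(\lambda^\pm)=q^{\sum_{h<i}hm_hm_i+\frac12\sum_i(i-1)m_i^2-\frac{\eps}{2}\sum_{i\ {\rm even}}m_i}\prod_j|G_j|.
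\]
Here $G_j=Sp(m_j,q)$ if $\eps_j=-1$, and $G_j=O^\pm(m_j,q)$, with the sign of the parts of size $j$, if $\eps_j=1$. We write $c_{Sp}$ for $c_{-1}$ and $c_O$ for $c_1$. For now these are only abbreviations.

\begin{lemma} \label{rewrite}
\begin{align*}
c_{GL,Q}(\lambda)&=\prod_j Q^{(\lambda'_j)^2-m_j^2}\,|GL(m_j,Q)|,\\
(-1)^{|\lambda|}c_{GL,-Q}(\lambda)&=\prod_j Q^{(\lambda'_j)^2-m_j^2}\,|U(m_j,Q)|,\\
c_\eps(\lambda^\pm)&=\prod_j q^{[(\lambda'_j)^2-m_j^2-\eps_j(\lambda'_j-m_j)]/2}\,|G_j|.
\end{align*}
\end{lemma}

\begin{proof}
Expanding the squares gives $\sum_j(\lambda'_j)^2=\sum_{h,i}\min(h,i)m_hm_i=\sum_i m_id_i$, and this number has the parity of $|\lambda|$. With (\ref{orders}) this proves the first two equations. For the third, use also
$\sum_j\eps_j(\lambda'_j-m_j)=\eps(\lambda'_2-\lambda'_3+\lambda'_4-\cdots)=\eps\sum_{i\ {\rm even}}m_i$.
\end{proof}

\section{The Forms Preserved by a Matrix} \label{FORMS}

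Let $V=k^n$, and fix any $g\in GL(V)$ with $\lambda_\phi(g)=\lambda_{\phi^*}(g)$ for all $\phi$. Let $V=\bigoplus V_\phi$ be its primary decomposition. Write $g=sv$, where $s$ is semisimple, $v$ is unipotent, and both are powers of $g$. We turn $s$ into a scalar and replace $v$ by a nilpotent map.

Group the polynomials which occur in $g$ into orbits $o=\{\phi,\phi^*\}$, of size one or two, and set
\[
V_o=\bigoplus_{\phi\in o}V_\phi,\qquad F_o=k[z]\Big/\Big(\prod_{\phi\in o}\phi\Big).
\]
Since $\phi(s)=0$ on $V_\phi$, the space $V_o$ is an $F_o$-module with $z$ acting as $s$. The bar extends from $k$ to $F_o$ by $\bar z=z^{-1}$.

In each of our three cases there is $\gamma\in k$ with $\gamma+\bar\gamma=1$. The map $w=\gamma v+\bar\gamma=1+\gamma(v-1)$ is unipotent, so we may form the Cayley transform
\[
t=(v-1)w^{-1}.
\]
It is nilpotent and is a polynomial in $g$. On $V_\phi$, Taylor expansion about $s$ gives $\phi(g)=(v-1)(s\phi'(s)+\mbox{nilpotent})$. All terms commute, and $s\phi'(s)$ is invertible because $\phi$ is separable. Thus $\phi(g)^j$ and $t^j$ have the same kernel on $V_\phi$ for all $j$, so $t$ has Jordan type $\lambda_\phi$ over the field $k[z]/(\phi)$. Writing $\lambda=\lambda_\phi=\lambda_{\phi^*}$, we conclude that $V_o$ has an $F_o$-basis
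\[
t^re_i\qquad(1\le i\le\lambda'_1,\ \ 0\le r<\lambda_i),\qquad\mbox{with } t^{\lambda_i}e_i=0.
\]
Say that $t$ is {\em skew} for a form $b$ if $b(tx,y)=-b(x,ty)$.

\begin{lemma} \label{transfer}
The orthogonal sum $B=\bigoplus_o\Tr_{F_o/k}\circ\, b_o$ gives a bijection between the forms $B$ on $V$ preserved by $g$ and the families $(b_o)$, where $b_o$ is a form on the $F_o$-module $V_o$ for which $t$ is skew. The form $B$ is non-degenerate, respectively $\eps$-Hermitian, if and only if every $b_o$ is.
\end{lemma}

\begin{proof}
A form is preserved by $g$ exactly when it is preserved by $s$ and $v$. Expanding, with $tw=v-1$ and $\gamma+\bar\gamma=1$, gives
\[
B(twx,wy)+B(wx,twy)=B(vx,vy)-B(x,y).
\]
So $v$ preserves $B$ exactly when $t$ is skew for $B$.

Put $K=\prod_oF_o$. Then $s$ preserves $B$ exactly when $B(ax,y)=B(x,\bar ay)$ for all $a\in K$. As $K$ is a product of finite fields, its trace pairing over $k$ is non-degenerate. For such $B$, the rule
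\[
\Tr_{K/k}\big(a\,b(x,y)\big)=B(ax,y)=B(x,\bar ay)\qquad(a\in K)
\]
therefore defines a form $b$ over $K$, and $B\mapsto b$ is inverse to $b\mapsto\Tr\circ\, b$. The rule shows that $B$ and $b$ have the same left radical, and that $t$ is skew for both or neither. The trace commutes with the bar, so both or neither are $\eps$-Hermitian. Finally, the identity element of each $F_o$ is fixed by the bar, so $b$ is the orthogonal sum of $F_o$-valued forms on the $V_o$.
\end{proof}

Now fix $o$ and write $F=F_o$. To a form $b$ on $V_o$ for which $t$ is skew, attach one matrix for each column of $\lambda$:
\[
H_j=\big(b(t^{j-1}e_i,e_l)\big)_{1\le i,l\le\lambda'_j}.
\]
The {\em corner} $D_j$ of $H_j$ is its lower right $m_j\times m_j$ block, where $\lambda_i=\lambda_l=j$. An empty corner counts as invertible.

\begin{lemma} \label{columns}
The map $b\mapsto(H_1,H_2,\ldots)$ is a bijection onto the set of all sequences of square matrices over $F$ of sizes $\lambda'_1,\lambda'_2,\ldots$. Moreover:
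\begin{enumerate}
\item $b$ is $\eps$-Hermitian if and only if each $H_j$ is $\eps_j$-Hermitian;
\item $b$ is non-degenerate if and only if each $D_j$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Moving powers of $t$ from one argument to the other gives, for all $r,r'\ge0$,
\begin{equation} \label{gram}
b(t^re_i,t^{r'}e_l)=
\begin{cases}
(-1)^{r'}(H_{r+r'+1})_{il}&\mbox{if } r+r'<\min(\lambda_i,\lambda_l),\\
0&\mbox{otherwise.}
\end{cases}
\end{equation}
Conversely, for arbitrary $H_j$ this formula is consistent with $t^{\lambda_i}e_i=0$ and defines a form for which $t$ is skew. This is the bijection. The form $\overline{b(y,x)}$ corresponds to the matrices $(-1)^{j-1}\bar H_j^T$, which proves the first assertion.

The left radical of $b$ is stable under $t$, so it is zero exactly when it meets $\ker t$ trivially. Now $\ker t$ has basis $t^{\lambda_i-1}e_i$ and is orthogonal to $tV_o$. Hence $b$ is non-degenerate exactly when the square matrix
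\[
T=\big(b(t^{\lambda_i-1}e_i,e_l)\big)_{i,l}
\]
has zero left kernel. Since $F$ is finite, this means that $T$ is invertible. By (\ref{gram}), $T_{il}=0$ when $\lambda_i>\lambda_l$. So $T$ is block triangular, and its diagonal blocks are the $D_j$.
\end{proof}

The corners also carry the signs.

\begin{cor} \label{signs}
In the symplectic and orthogonal cases, let $g$ preserve a non-degenerate $\eps$-Hermitian form $B$, and let $\phi=z-\sigma$ with $\sigma=\pm1$. Then $\beta_{\phi,j}$ has Gram matrix $(-1)^{\lfloor j/2\rfloor}D_j\oplus0$. In particular it is $\eps_j$-Hermitian of rank $m_j$.
\end{cor}

\begin{proof}
On $V_\phi$ we have $b=B$ and $\sigma g-1=tw$, with $w\equiv1$ modulo $t$. So $\beta_{\phi,j}$ is the form $(-1)^{\lfloor j/2\rfloor}b(t^{j-1}x,y)$ on the kernel of $t^j$ in $V_\phi$. As $t$ is skew, this vanishes if either argument lies in $tV_\phi$ or in $\ker t^{j-1}$. The only remaining basis vectors of $\ker t^j$ are the $e_i$ with $\lambda_i=j$.
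\end{proof}

\section{Factorization of the Unitary, Symplectic, and Orthogonal Cycle Indices} \label{MAIN}

Fix a datum $\Lambda$ of size $n$, and take $g\in GL(V)$ whose partitions are those of $\Lambda$ with the signs forgotten. Let $\mathcal N$ be the set of all non-degenerate forms preserved by $g$. It is non-empty by Lemmas \ref{transfer} and \ref{columns}.

\begin{lemma} \label{prob}
The coefficient of $u^nx^\Lambda$ in $Z$ is the probability that a uniformly chosen $B\in\mathcal N$ is $\eps$-Hermitian with $\Lambda(g,B)=\Lambda$.
\end{lemma}

\begin{proof}
Let $M$ be the number of such $B$, and let $C$ be the centralizer of $g$ in $GL(V)$. Count the pairs $(\alpha,B)$ with datum $\Lambda$, where $B$ is a non-degenerate $\eps$-Hermitian form on $V$ and $\alpha\in G_B$. There are $|GL(V)|/|G_B|$ forms equivalent to $B$, so the number of pairs is $|GL(V)|$ times the coefficient. There are $|GL(V)|/|C|$ conjugates of $g$, so the number is also $|GL(V)|\,M/|C|$.

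It remains to see that $|C|=|\mathcal N|$. Fix $B_0\in\mathcal N$. Every form equals $B_0(Ax,y)$ for a unique linear map $A$, and it lies in $\mathcal N$ exactly when $A$ is invertible and commutes with $g$.
\end{proof}

To evaluate this probability, we list the possibilities for $F=F_o$. For $\eta=\pm1$ put $F^\eta=\{a\in F:\bar a=\eta a\}$. The group $GL(m,F)$ acts on invertible $\eta$-Hermitian $m\times m$ matrices by congruence, $D\mapsto PD\bar P^T$.

\begin{enumerate}
\item[(a)] $\phi\ne\phi^*$. Then $F\cong\mathbb F_Q\times\mathbb F_Q$ with $Q=|k|^{m_\phi}$, and the bar swaps the factors. So $|F^\eta|=Q$. The matrices in question are the pairs $(A,\eta A^T)$, and the action is $A\mapsto P_1AP_2^T$. There is one congruence class, with stabilizer $GL(m,Q)$.

\item[(b)] $\phi=\phi^*$ and the bar is non-trivial on $F$. Then $F=\mathbb F_{Q^2}$ with $Q=|k|^{m_\phi/2}$, and $\bar a=a^Q$. So $|F^\eta|=Q$. Multiplication by a non-zero element of $F^\eta$ reduces to the case $\eta=1$. There is one congruence class, with stabilizer $U(m,Q)$.

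\item[(c)] The bar is trivial on $F$. This happens exactly when $k=\mathbb F_q$ and $\phi=z\pm1$. Then $F=\mathbb F_q$ and $|F^\eta|=q^{(1+\eta)/2}$. The congruence classes are those of symmetric or alternating forms, with stabilizers $O^\pm(m,q)$ or $Sp(m,q)$.
\end{enumerate}

\begin{theorem} \label{coefficient}
The coefficient of $u^nx^\Lambda$ in $Z$ is $\prod_o1/c_o$, where $c_o$ equals
\[
c_{GL,Q}(\lambda_\phi),\qquad(-1)^{|\lambda_\phi|}c_{GL,-Q}(\lambda_\phi),\qquad c_\eps(\lambda_\phi^\pm)
\]
in cases (a), (b), (c) respectively.
\end{theorem}

\begin{proof}
Choose $B\in\mathcal N$ uniformly. By Lemmas \ref{transfer} and \ref{columns}, the matrices $H_j$, for all $o$ and $j$, are independent, and each is uniform among the matrices with invertible corner. By the same lemmas and Corollary \ref{signs}, the event in Lemma \ref{prob} says that each $H_j$ is $\eps_j$-Hermitian with its corner in one prescribed congruence class.

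Consider one such matrix. Put $N=\lambda'_j$, $m=m_j$, $\eta=\eps_j$, and let $G$ be the stabilizer of a member of the prescribed class. The corner is uniform in $GL(m,F)$, so it lies in that class with probability $1/|G|$. The other entries are independent and uniform in $F$. Outside the corner, each of the $\binom N2-\binom m2$ entries below the diagonal must take the value dictated by its mirror image, and each of the $N-m$ diagonal entries must lie in $F^\eta$. The probability is therefore
\[
\frac1{|G|}\Big(\frac1{|F|}\Big)^{\binom N2-\binom m2}\Big(\frac{|F^\eta|}{|F|}\Big)^{N-m}=
\begin{cases}
|G|^{-1}Q^{-(N^2-m^2)}&\mbox{in (a), (b)},\\
|G|^{-1}q^{-[N^2-m^2-\eta(N-m)]/2}&\mbox{in (c)}.
\end{cases}
\]
By Lemma \ref{rewrite}, the product over $j$ is $1/c_o$.
\end{proof}

A datum is a free choice of one partition, signed in case (c), for each orbit $o$, with all but finitely many empty. So summing Theorem \ref{coefficient} over $\Lambda$ expresses $Z$ as a product over the orbits. We write this product out for each family.

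\begin{center}
{\bf The Unitary Groups}
\end{center}

\begin{theorem} \label{unitary}
For every prime power $q$,
\begin{align*}
1+\sum_{n\ge1}\frac{u^n}{|U(n,q)|}\sum_{\alpha\in U(n,q)}x^{\Lambda(\alpha)}
={}&\prod_{\phi=\phi^*}\Big[\sum_\lambda x_{\phi,\lambda}\frac{(-u)^{|\lambda|m_\phi}}{c_{GL,-q^{m_\phi}}(\lambda)}\Big]\\
&\times\prod_{\substack{\{\phi,\phi^*\}\\ \phi\ne\phi^*}}\Big[\sum_\lambda x_{\phi,\lambda}x_{\phi^*,\lambda}\frac{u^{2|\lambda|m_\phi}}{c_{GL,q^{2m_\phi}}(\lambda)}\Big].
\end{align*}
\end{theorem}

\begin{proof}
Only cases (a) and (b) occur. In case (b) the involution $a\mapsto a^{q^{m_\phi}}$ is non-trivial on $k=\mathbb F_{q^2}$, so $m_\phi$ is odd. Hence $(-1)^{|\lambda|}u^{|\lambda|m_\phi}=(-u)^{|\lambda|m_\phi}$, and Theorem \ref{coefficient} gives the formula.
\end{proof}

\begin{center}
{\bf The Symplectic and Orthogonal Groups}
\end{center}

\begin{theorem} \label{sporth}
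Let $q$ be odd, and put
\[
R=\prod_{\substack{\phi=\phi^*\\ \phi\ne z\pm1}}\Big[\sum_\lambda x_{\phi,\lambda}\frac{(-u^{m_\phi})^{|\lambda|}}{c_{GL,-q^{m_\phi/2}}(\lambda)}\Big]
\prod_{\substack{\{\phi,\phi^*\}\\ \phi\ne\phi^*}}\Big[\sum_\lambda x_{\phi,\lambda}x_{\phi^*,\lambda}\frac{u^{2|\lambda|m_\phi}}{c_{GL,q^{m_\phi}}(\lambda)}\Big].
\]
Then
\begin{align*}
1+\sum_{n\ge1}\frac{u^{2n}}{|Sp(2n,q)|}\sum_{\alpha\in Sp(2n,q)}x^{\Lambda(\alpha)}
&=R\prod_{\phi=z\pm1}\Big[\sum_{\lambda^\pm}x_{\phi,\lambda^\pm}\frac{u^{|\lambda^\pm|}}{c_{Sp}(\lambda^\pm)}\Big],\\
1+\sum_{n\ge1}\sum_{\tau=\pm}\frac{u^n}{|O^\tau(n,q)|}\sum_{\alpha\in O^\tau(n,q)}x^{\Lambda(\alpha)}
&=R\prod_{\phi=z\pm1}\Big[\sum_{\lambda^\pm}x_{\phi,\lambda^\pm}\frac{u^{|\lambda^\pm|}}{c_O(\lambda^\pm)}\Big],
\end{align*}
where $\lambda^\pm$ runs over the signed partitions for $\eps=-1$ in the first equation and for $\eps=1$ in the second.
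\end{theorem}

\begin{proof}
Apply Theorem \ref{coefficient} with $k=\mathbb F_q$. Cases (a) and (b) give $R$, and case (c) gives the factors at $z\pm1$.
\end{proof}

This completes the proof of Fulman's three formulas. (The constant term $1$ on the left of the last one is omitted in the arXiv version of \cite{Fulman}.)

For an example, take the transvections in $Sp(2n,q)$, where $\lambda_{z-1}=(2,1^{2n-2})$ has two columns. The matrix $H_1$ has size $2n-1$ and a corner of size $2n-2$. It is alternating with probability $q^{-(2n-1)}/|Sp(2n-2,q)|$. The matrix $H_2$ is a non-zero scalar, and lies in a given square class with probability $1/2$. So the number of transvections of each sign is
\[
\frac{|Sp(2n,q)|}{2q^{2n-1}|Sp(2n-2,q)|}=\frac{q^{2n}-1}2.
\]

\section{Application: Wall's Description of the Conjugacy Classes} \label{CLASSES}

So far we have not needed to know that elements with the same datum are conjugate. This section proves that they are, and identifies the orthogonal group to which a datum belongs. This recovers what \cite{Fulman} quotes from Wall about conjugacy classes, including its Theorem 13. The square root argument in the next proof is standard, and plays the role of the approximation theorem in \cite{Wall}.

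\begin{theorem} \label{classes}
Pairs $(\alpha,B)$ with the same datum are equivalent under $GL(V)$. Consequently each datum belongs to exactly one equivalence class of forms $B$ and to exactly one conjugacy class of $G_B$. This class has size $|G_B|/\prod_oc_o$.
\end{theorem}

\begin{proof}
We may assume that the pairs are $(g,B)$ and $(g,B')$, and work with the corresponding forms $b,b'$ on one $V_o$. It suffices to find an $F[t]$-automorphism of $V_o$ carrying one to the other. Indeed, such a map commutes with $g=s(1+\bar\gamma t)(1-\gamma t)^{-1}$.

The corners $D_j$ and $D'_j$ are congruent. An invertible $F$-linear substitution among the $e_i$ with $\lambda_i=j$ extends to an $F[t]$-automorphism, so we may assume $D_j=D'_j$ for all $j$. Write $b'(x,y)=b((1+A)x,y)$. Then $A$ is $F[t]$-linear and self-adjoint for $b$. In the notation of the proof of Lemma \ref{columns}, its matrix on $\ker t$ is $(T'-T)T^{-1}$, which is block triangular with zero diagonal blocks. So $A$ is nilpotent on $\ker t$. Since $t^j$ embeds $\ker t^{j+1}/\ker t^j$ in $\ker t$, the map $A$ is nilpotent on $V_o$.

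There is a series $f=1+f_1X+\cdots\in k[[X]]$ with $\bar ff=1+X$. Indeed, the equation in degree $r$ reads $f_r+\bar f_r=a_r$, where $a_r=\bar a_r$ depends only on earlier coefficients, and $f_r=\gamma a_r$ solves it. Then
\[
b(f(A)x,f(A)y)=b(\bar f(A)f(A)x,y)=b'(x,y),
\]
so $f(A)$ is the required automorphism. The remaining assertions follow from Theorem \ref{coefficient}.
\end{proof}

The {\em Witt type} $[\beta]$ of a symmetric form over $\mathbb F_q$ is the class of its non-degenerate part modulo hyperbolic planes. In even dimension, the sign $+$ corresponds to type $0$, and the sign $-$ to a type $\omega$ with $2\omega=0$.

\begin{theorem} \label{witt}
In the orthogonal case, if $(g,B)$ has datum $\Lambda$, then
\[
[B]=\sum_{\phi=z\pm1}\ \sum_{j\ {\rm odd}}[\beta_{\phi,j}]+\sum_{\phi\ne z\pm1}|\lambda_\phi|\,\omega.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{classes} we may assume that each $H_j$ vanishes outside its corner. In $V_o$, let $W_{j,r}$ be the $F$-span of the $t^re_i$ with $\lambda_i=j$. By (\ref{gram}), $W_{j,r}$ pairs non-trivially only with $W_{j,j-1-r}$. So, modulo hyperbolic planes, only the spaces $W_{j,(j-1)/2}$ with $j$ odd remain. On these $b$ has Gram matrix $(-1)^{\lfloor j/2\rfloor}D_j$. In case (c), Corollary \ref{signs} now gives the first sum.

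In case (b), that Gram matrix is congruent to the identity, so it contributes $m_j$ copies of the form $\Tr_{F/k}(x\bar y)$ on $F=\mathbb F_{Q^2}$. This form has even dimension. The norm $x\mapsto x\bar x$ is $(Q+1)$-to-one onto $\mathbb F_Q^\times$, so there are $(Q+1)(Q/q-1)$ non-zero isotropic vectors. A sum of hyperbolic planes of the same dimension has $(Q-1)(Q/q+1)$, so the type is $\omega$. Thus $V_o$ contributes $\sum_{j\ {\rm odd}}m_j\,\omega=|\lambda_\phi|\,\omega$.

In case (a), the bar swaps the two factors of $F$, so $V_\phi$ and $V_{\phi^*}$ are totally isotropic. Thus $V_o$ contributes $0=(|\lambda_\phi|+|\lambda_{\phi^*}|)\,\omega$.
\end{proof}

\section{Suggestions for Future Research} \label{FUTURE}

\begin{enumerate}
\item As in \cite{Fulman}, the symplectic and orthogonal groups have been treated only in odd characteristic. In characteristic 2 the scalar $\gamma$ does not exist for these groups. Is there a substitute for Lemma \ref{columns} which gives the cycle indices of Fulman, Saxl, and Tiep \cite{FST}?

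\item Fulman, Guralnick, and Stong \cite{FGS} count the orbits of the finite classical groups on their Lie algebras, and find simple generating functions even in characteristic 2. Can random forms give the sizes of those orbits?
\end{enumerate}

\end{document}
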